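\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ms}{\mathbb M_0^{\rm sym}}
\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\lb}{\boldsymbol\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\cvf}{\rightharpoonup}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
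\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\\}
\newcommand{\cond}[2]{\medskip\noindent\textbf{Condition (#1)} --- #2.\\}

\title{Optimal cluster conditions for the effective viscosity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogenization of a steady Stokes fluid with a stationary random suspension of rigid particles that may touch. Duerinckx and Gloria proved homogenization when clusters of close particles have a diameter with sufficiently many moments. We show that the critical number of moments in dimension $d$ is $\max\{4,2d-2\}$. Below $4$ the effective viscosity may be infinite. Between $4$ and $2d-2$ it is finite, and yet homogenization may fail. We also prove that cluster diameters have exponential tails for strongly subcritical models with exponentially decaying action radii, such as random parking, as conjectured by the same authors.
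\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the large-scale behavior of a Stokes fluid carrying a random suspension of rigid particles. Homogenization was established in~\cite{DG21} for uniformly separated particles, and in~\cite{D22} under negative moments of interparticle distances, which exclude contacts in dimension three. In~\cite{DG23}, Duerinckx and Gloria allowed contacts and controlled instead the clusters of close particles. They proved homogenization when the cluster diameter has a tail $O(r^{-\kappa})$ for an unspecified large $\kappa$; see also the survey~\cite{DGrev}. They checked such tail bounds for mixing models, up to any stretched exponential. We sharpen both parts of their work.
\begin{enumerate}[$\bullet$]
\item In the probabilistic part, we reach exponential decay under their mixing condition, cf.~Theorem~\ref{th:perc}. This proves the three conjectures in~\cite[Section~2.1]{DG23}. In place of renormalization, we cover each crossing event by finitely dependent events at all scales, and extract an independent subfamily by Vitali's lemma.
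\smallskip
\item In the analytical part, we find the critical exponent $\kappa_d=\max\{4,2d-2\}$ in every dimension, cf.~Theorems~\ref{th:hom} and~\ref{th:opt}. The exponent $4$ is the cost of squeezing fluid through the gaps between large clusters. The exponent $2d-2$ is the cost of localizing correctors. For $d\ge4$ there is a range in which correctors exist but do not describe the limit.
\end{enumerate}

Several ideas are borrowed. The variational strategy and the cluster-by-cluster correction of smooth fields come from~\cite{DG23}. We implement the correction with vector potentials, a classical way to cut off solenoidal fields, instead of Bogovskii's operator in John domains. Choosing the cut-off on well-selected spheres, to gain one dimension in Sobolev's inequality, is an idea used for unbounded coefficients by Briane and Casado-D\'iaz~\cite{BCD} and by Bella and Sch\"affner~\cite{BS}. Our second counterexample is in the spirit of Camar-Eddine and Seppecher~\cite{CS}, who obtained nonlocal limits from mechanisms in deterministic elasticity. It contrasts with weighted energies of the full gradient, for which a first moment of an unbounded weight is enough~\cite{RR}. The scalar problem with stiff inclusions is studied in~\cite{GVGL}. Exponential decay was previously known for finitely dependent, Voronoi, and Boolean percolation~\cite{LSS,DCRT19,DCRT20}; covering and path-counting arguments like ours are familiar for the Boolean model.

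\section{Main results}
\subsection{Subcritical percolation}
Let $d\ge2$. We use the framework of~\cite{DG23}.

\cond{H}{Stationarity and ergodicity}
The set $\Ic=\bigcup_nI_n$ is a nonempty locally finite union of random bounded connected open inclusions. It is stationary and ergodic.

\medskip
Fix $\rho>0$. Let $\{K_p\}_p$ be the connected components of $\Ic+\rho B$, and set
\[J_p:=\Ic\cap K_p,\qquad \ell_p:=\diam K_p,\qquad \lb:=\sum_p\ell_p\one_{K_p}.\]
The sets $J_p$ are the \emph{clusters}, and $J_0$ is the one containing the inclusion nearest to the origin. We consider the tail condition of~\cite{DG23} and the moment condition of~\cite{DGrev}.

\cond{Clust$_{\rho,\kappa}$}{Tail bound}
There is $C$ such that $\Pm[\diam J_0>r]\le Cr^{-\kappa}$ for all $r>0$.

\cond{Mom$_{\rho,\kappa}$}{Moment bound}
We have $\E[\lb(0)^\kappa]<\infty$.

\medskip
Since $\lb(0)\le\diam J_0+2\rho$, Condition (Clust$_{\rho,\kappa}$) implies (Mom$_{\rho,\kappa'}$) for all $\kappa'<\kappa$. Mixing is expressed through the action radii of~\cite{DG20}.

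\cond{AR$_\gamma$}{Action radii}
The set $\Ic$ is a measurable function of an iid family $(\Xc_y)_{y\in\Z^d}$. Replacing $\Xc_y$ by an independent copy leaves $\Ic$ unchanged outside $B_{R^y}(y)$, for a random radius with $\Pm[R^y>r]\le C_0\exp(-r^\gamma/C_0)$ for all $r>0$.

\begin{thm}[Exponential cluster estimates]\label{th:perc}
Assume {\rm(H)} and {\rm(AR$_\gamma$)} with $0<\gamma\le1$. There is $p_0=p_0(d,\gamma,C_0)>0$ such that, if for some $r_0\ge\max\{1,\rho\}$
\begin{equation}\label{eq:small}
\Pm\big[\text{some path in $\Ic+\rho B$ joins $B_{r_0}$ to $\partial B_{2r_0}$}\big]\le p_0,
\end{equation}
then there is $C_1$ such that $\Pm[\diam J_0>r]\le C_1\exp(-r^\gamma/C_1)$ for all $r>0$.
\end{thm}

The new case is $\gamma=1$. A small crossing probability as in~\eqref{eq:small} is the form in which the subcriticality condition of~\cite{DG23} enters the proof there. The models for which $\gamma=1$ was conjectured have action radii with exponential tails, by~\cite[Sections~3.2--3.4]{DG20}, so we only have to check~\eqref{eq:small}.
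\begin{enumerate}[(a)]
\item \emph{Mat\'ern processes and random parking.} The inclusions are balls of diameter $1$ centered at points of a Poisson process, and almost surely no two of them touch. For $r_0=2$, the probability in~\eqref{eq:small} therefore tends to $0$ as $\rho\downarrow0$. Exponential decay holds for all small $\rho$.
\item \emph{Poisson--Voronoi cells of diameter larger than $\lambda^+$, or smaller than $\lambda^-$.} The action radii are controlled by the tessellation, uniformly in $\lambda^\pm$, and $\Pm[\Ic\cap B_3\ne\varnothing]\to0$ as $\lambda^+\uparrow\infty$, respectively $\lambda^-\downarrow0$. Exponential decay holds for $\lambda^+$ large, respectively $\lambda^-$ small.
\end{enumerate}

\subsection{Effective viscosity problem}
Let $U\subset\R^d$ be a bounded Lipschitz domain. Let $\Ic_\e(U)$ be a union of rescaled inclusions $\e I_n\subset U$, which includes all those at distance at least $\theta_\e$ from $\partial U$, where $\theta_\e\to0$. Given $f\in L^2(U)^d$, the fluid velocity $u_\e$ is the minimizer of
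\begin{equation}\label{eq:stokes}
\inf\Big\{\int_U|\D v|^2-\int_{U\setminus\Ic_\e(U)}f\cdot v~:~v\in H^1_0(U)^d,~\Div v=0,~\D v|_{\Ic_\e(U)}=0\Big\}.
\end{equation}
For $E\in\Ms$, the effective viscosity is defined by
\begin{equation}\label{eq:B}
E:\Bb E:=\inf\big\{\E[|\D\psi+E|^2]~:~\Div\psi=0,~(\D\psi+E)|_{\Ic}=0\big\},
\end{equation}
where $\psi$ ranges over random $H^1_{\rm loc}$ fields whose gradient is stationary, centered, and square-integrable. An empty infimum is $+\infty$.

\begin{prop}[Correctors]\label{prop:cor}
Under {\rm(H)} and {\rm(Mom$_{\rho,4}$)}, problem~\eqref{eq:B} has a minimizer $\psi_E$. Its gradient is unique and linear in $E$, and $|E|^2\le E:\Bb E\lesssim(1+\E[\lb(0)^4])|E|^2$.
\end{prop}

\begin{thm}[Homogenization]\label{th:hom}
Assume {\rm(H)} and {\rm(Mom$_{\rho,\kappa}$)} for some $\rho>0$, with
\[\kappa>4\quad\text{if $d=2,3$},\qquad\qquad\kappa\ge2d-2\quad\text{if $d\ge4$}.\]
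Almost surely, for all $f\in L^2(U)^d$, we have $u_\e\cvf\bar u$ in $H^1_0(U)^d$, where $\bar u$ minimizes
\begin{equation}\label{eq:hom}
\inf\Big\{\int_U\D v:\Bb\D v-(1-\lambda)f\cdot v~:~v\in H^1_0(U)^d,~\Div v=0\Big\}
\end{equation}
and $\lambda:=\Pm[0\in\Ic]$.
\end{thm}

No regularity, boundedness in size, or disjointness of the inclusions is assumed.

\subsection{Optimality}

\begin{thm}[Counterexamples]\label{th:opt}
Let $\rho=\frac14$. There are suspensions of disjoint inclusions satisfying {\rm(H)} with the following properties.
\begin{enumerate}[\rm(i)]
\item For each $d\ge2$: {\rm(Clust$_{\rho,4}$)} holds, but $E:\Bb E=\infty$ whenever $E_{11}\ne0$. Almost surely, for all $f$, every weak limit point of $u_\e$ has vanishing first component.
\item For each $d\ge4$, each $\kappa<2d-2$, and each $U$: {\rm(Clust$_{\rho,\kappa}$)} holds and $\Bb$ is finite, but for some smooth $f$, almost surely, no subsequence of $u_\e$ converges weakly to the minimizer of~\eqref{eq:hom}.
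\end{enumerate}
\end{thm}

Thus, for $d=2,3$, Condition (Clust$_{\rho,\kappa}$) implies homogenization if and only if $\kappa>4$. For $d\ge4$, Condition (Mom$_{\rho,\kappa}$) implies it if and only if $\kappa\ge2d-2$. We do not decide the other two endpoint cases, namely (Mom$_{\rho,4}$) for $d=2,3$ and (Clust$_{\rho,2d-2}$) for $d\ge4$.

The inclusions in Theorem~\ref{th:opt} have unbounded diameters. Cutting them into touching pieces of diameter at most $1$ changes neither the clusters nor the rigidity constraint, so there are also examples with bounded particles. We make no optimality claim for special shapes such as identical spheres.

\subsection*{Notation}
We write $B_r(x)$ for balls, $B_r=B_r(0)$, and $B=B_1$. The symmetrized gradient is $\D v$, and $\Ms$ is the space of trace-free symmetric matrices. Sums $\sum_E$ run over an orthonormal basis of $\Ms$. We set $(\Div A)_i=\sum_j\partial_jA_{ij}$ and $a\wedge b=a\otimes b-b\otimes a$. If $A$ is skew-symmetric, then $\Div A$ is divergence-free. The Hardy--Littlewood maximal operator is $\Mc$. The symbols $\lesssim$ and $\simeq$ hide constants depending on $d$, $\rho$, and other fixed parameters.

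\section{Cluster estimates in subcritical continuum percolation}

\begin{lem}\label{lem:path}
Under {\rm(AR$_\gamma$)}, there are $p_0,c>0$, depending only on $d,\gamma,C_0$, with the following property. Let $r\ge1$. For $z\in\frac r{\sqrt d}\Z^d$, let $\Oc_z$ be an event determined by $\Ic\cap B_{3r}(z)$, with $\Pm[\Oc_z]\le p_0$. Call $z$ open if $\Oc_z$ occurs, and call sites neighbors if their distance is at most $r$. Then, for all $z_0$ and $n\ge1$, an open path joins $z_0$ to the complement of $B_{nr}(z_0)$ with probability at most $\exp(-cn^\gamma)$.
\end{lem}

\begin{proof}
We split the proof into two steps.

\step1{Decomposition over scales.}
Fix $z$ and set $X:=\one_{\Oc_z}$. For $k\ge3$, let $X_k$ be the conditional expectation of $X$ given $(\Xc_y)_{y\in B_{2^kr}(z)}$. Resampling $\Xc_y$ can change $X$ only if $R^y>|y-z|-3r$. The Efron--Stein inequality, applied conditionally, gives
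\[\E[|X-X_k|^2]\le\sum_{|y-z|\ge2^kr}\Pm\big[R^y>|y-z|-3r\big]\le Ce^{-2^{k\gamma}/C}.\]
Set $\Bc_z^3:=\{X_3>\frac12\}$, and $\Bc_z^k:=\{X_{k-1}\le\frac12<X_k\}$ for $k\ge4$. The event $\Bc_z^k$ depends only on $(\Xc_y)_{y\in B_{2^kr}(z)}$. As $X_k\to X$, we have $\Oc_z\subset\bigcup_k\Bc^k_z$ almost surely.

Markov's inequality gives $\Pm[\Bc_z^k]\le2p_0$. On $\Bc_z^k$ with $k\ge4$, one of $|X-X_k|$ and $|X-X_{k-1}|$ is at least $\frac12$. Taking the geometric mean of the two resulting bounds,
\begin{equation}\label{eq:Bk}
\Pm[\Bc_z^k]\le Cp_0^{1/2}e^{-2^{k\gamma}/C}\qquad\text{for all $k\ge3$}.
\end{equation}

\step2{Extraction of independent events.}
Consider a finite open path as in the statement. For each of its sites $z$, pick $k(z)$ such that $\Bc_z^{k(z)}$ occurs. The balls $B_{2^{k(z)}r}(z)$ have a connected union. By Vitali's lemma, this union is covered by the triples of a disjoint subfamily.

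We can thus find $(z_i,k_i)_{1\le i\le m}$ such that the balls $B_{2^{k_i}r}(z_i)$ are disjoint, all $\Bc_{z_i}^{k_i}$ occur, consecutive tripled balls intersect, and the first and last tripled balls contain the two ends of the path. In particular $\sum_i2^{k_i}\ge n/6$, and so $\sum_i2^{k_i\gamma}\ge(n/6)^\gamma$ since $\gamma\le1$.

For a given such sequence the events are independent. For given $(k_i)$ there are at most $\prod_iC2^{2dk_i}$ choices of $(z_i)$. By~\eqref{eq:Bk}, the probability is at most
\[e^{-(n/6)^\gamma/(2C)}\sum_{m\ge1}\Big(C'p_0^{1/2}\sum_{k\ge3}2^{2dk}e^{-2^{k\gamma}/(2C)}\Big)^m.\]
The sum over $m$ is at most $1$ if $p_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perc}]
Choose $r_1\ge1$ with $\Pm[\Ic\cap B_{r_1}=\varnothing]\le p_0$. Lemma~\ref{lem:path}, with $r=r_1$ and $\Oc_z=\{\Ic\cap B_{r_1}(z)=\varnothing\}$, gives $\Pm[\dist(0,\Ic)\ge R]\le C\exp(-R^\gamma/C)$.

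Next take $r=r_0$, and let $\Oc_z$ be the translate by $z$ of the event in~\eqref{eq:small}. Let $R>4r_0$. If $\dist(0,\Ic)<R$ and $\diam J_0>R$, then $\Ic+\rho B$ contains a path of diameter larger than $R$ that meets $B_R$. The grid cubes that it visits have open centers. Hence an open path joins some site of $B_{R+r_0}$ to distance $R/2-r_0$. Lemma~\ref{lem:path} and a union bound over $O(R^d)$ sites conclude the proof.
\end{proof}

\section{Effective viscosity problem}
We call a field \emph{$\e$-admissible} on an open set if it is divergence-free there and its symmetrized gradient vanishes on $\e\Ic$. We first note that (Mom$_{\rho,\kappa}$) with $\kappa>d-1$ excludes macroscopic clusters: almost surely, for all bounded $V$,
\begin{equation}\label{eq:m}
m_\e(V):=\sup\{\e\ell_p:\e K_p\cap V\ne\varnothing\}\to0.
\end{equation}
Indeed, $K_p$ is a connected union of balls of radius $\rho$. If it meets $B_R$ and $\ell_p\ge\delta R$, with $\delta\le1$ and $R$ large, then $|K_p\cap B_{2R}|\gtrsim\delta R$. This gives $\int_{B_{2R}}\lb^\kappa\gtrsim(\delta R)^{\kappa+1}$, whereas that integral is $O(R^d)$ by the ergodic theorem.

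Consequently, $\Ic_\e(U)$ coincides with $\e\Ic$ on any compact subset of $U$ for small $\e$, and $\one_{U\setminus\Ic_\e(U)}\to1-\lambda$ weakly-$*$ in $L^\infty(U)$.

\subsection{Truncation results}
Let $x_p$ be the barycenter of $K_p$, and let $B_p:=B_{3\ell_p}(x_p)$.

\begin{lem}[Truncation around clusters]\label{lem:T}
There are linear maps $T_p$, covariant under translations, sending divergence-free fields $u\in H^1(B_p)^d$ to divergence-free fields $T_p[u]\in H^1_0(K_p)^d$, such that $T_p[u]=u$ on $J_p$ and
\[\|\nabla T_p[u]\|_{L^2}\lesssim\|\nabla u\|_{L^2(K_p)}+\Big\|\int_{B_p}\frac{|u(y)|}{|\cdot-y|^{d-1}}\,dy\Big\|_{L^2(K_p)}.\]
If $u=E(x-x_p)$ with $E\in\Ms$, then $|T_p[u]|+|\nabla T_p[u]|\lesssim\ell_p^2|E|$ pointwise.
\end{lem}

\begin{proof}
We first construct a skew-symmetric $A$ such that, in $B_{\ell_p}(x_p)\supset K_p$,
\begin{equation}\label{eq:A}
\Div A=u,\qquad\Delta A=\nabla u-(\nabla u)^T,\qquad|A(x)|\lesssim\int_{B_p}\frac{|u(y)|}{|x-y|^{d-1}}\,dy.
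\end{equation}
By scaling, assume $B_p=B_3$. Fix $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $G$ be the Newtonian potential of $\zeta u$, so that $\Delta G=\zeta u$, and set $A^1:=\nabla G-(\nabla G)^T$. Then $\Div A^1=\zeta u-h$, where $h:=\nabla\Div G$.

Since $\Delta\Div G=u\cdot\nabla\zeta$ is supported outside $B_2$, the field $h$ is curl-free and divergence-free in $B_2$, and $|h|\lesssim\int_{B_3}|u|$ in $B_1$. The field $A^2(x):=\int_0^1s^{d-2}h(sx)\wedge x\,ds$ satisfies $\Div A^2=h$ and $\Delta A^2=0$ in $B_2$. Thus $A:=A^1+A^2$ satisfies~\eqref{eq:A}.

Now mollify the indicator of $J_p+\frac\rho4B$ at scale $\frac\rho8$. This gives a cut-off $\zeta_p$ equal to $1$ near $J_p$, supported in $J_p+\frac\rho2B$, with derivatives bounded in terms of $\rho$. Set $T_p[u]:=\Div(\zeta_pA)$. As $K_p=J_p+\rho B$, interior elliptic estimates on balls of radius $\simeq\rho$ give
\[\|A\|_{H^2(J_p+\frac\rho2B)}\lesssim\|\Delta A\|_{L^2(K_p)}+\|A\|_{L^2(K_p)},\]
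and the first bound follows. For $u=E(x-x_p)$, the potential $A$ is harmonic and $|A|\lesssim\ell_p^2|E|$, so pointwise interior estimates give the second.
\end{proof}

The rescaled maps $T_p^\e[u]:=\e T_p[\e^{-1}u(\e\,\cdot)](\cdot/\e)$ satisfy
\begin{equation}\label{eq:Te}
\|\nabla T^\e_p[u]\|_{L^2}\lesssim\|\nabla u\|_{L^2(\e K_p)}+\e^{-2}\Big\|\int_{\e B_p}\frac{|u(y)|}{|\cdot-y|^{d-1}}\,dy\Big\|_{L^2(\e K_p)}.
\end{equation}
The next lemma is the heart of the proof of Theorem~\ref{th:hom}.

\begin{lem}[Cut-off of admissible fields]\label{lem:cut}
Under the assumptions of Theorem~\ref{th:hom}, the following holds almost surely. Let $V$ be a ball, $0<\delta<\frac14$, and $V^\delta$ the concentric ball with radius multiplied by $1-\delta$. Let $w_\e$ be $\e$-admissible on $V$, with $w_\e\cvf0$ in $H^1(V)^d$. Then, for small $\e$, there are $\e$-admissible fields $\tilde w_\e\in H^1_0(V)^d$, and Lipschitz functions $0\le\chi_\e\le1$ vanishing outside $V$ and equal to $1$ on $V^\delta$, such that
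\[\tilde w_\e\cvf0\quad\text{in $H^1_0(V)^d$},\qquad\|\nabla\tilde w_\e-\chi_\e\nabla w_\e\|_{L^2(V)}\to0.\]
\end{lem}

\begin{proof}
For notational simplicity take $V=B$ and drop the index $\e$. Constants may depend on $\delta$ and on the $H^1$ bound of $w$. By Rellich's theorem, $w\to0$ in $L^2$. Define $2<q<\infty$ by $1-\frac2q=\frac4\kappa$. The assumption on $\kappa$ ensures that $H^1(\Sp^{d-1})\subset L^q(\Sp^{d-1})$.

\step1{Choice of good radii.}
For $\frac12<s<1$, let $k(s,\cdot)$ be the Hardy--Littlewood maximal function on $\Sp^{d-1}$ of $\theta\mapsto|w(s\theta)|$. Set $k(s,\cdot)=0$ for other $s$, and
\[H(r,\theta):=\sup_{t>0}\Big(\fint_{r-t}^{r+t}k(s,\theta)^{3/2}ds\Big)^{2/3}.\]
By the Fefferman--Stein inequality~\cite{FS}, the maximal operator in $r$ is bounded on $L^a(\R;L^b(\Sp^{d-1}))$ for $1<a,b<\infty$. We use it with $a=\frac43$ and $b=\frac{2q}3$. Together with the maximal and Sobolev inequalities on the sphere, it gives
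\[\int_\R\|H(r,\cdot)\|_{L^q}^2\,dr\lesssim\int_{1/2}^1\|w(s\,\cdot)\|_{L^q}^2\,ds\lesssim\|w\|_{H^1(B)}^2\lesssim1.\]
Hence there is a compact set $G\subset(1-\delta,1-\frac\delta2)$, with $|G|\ge\frac\delta4$, such that $\|H(r,\cdot)\|_{L^q}\lesssim1$ for all $r\in G$. Define
\[W(x):=\sup\Big\{\frac1t\int_{B_t(x)}\frac{|w(y)|}{|x-y|^{d-1}}\,dy~:~t>0,~\dist(|x|,G)\le t\le\tfrac\delta8\Big\},\]
with $W(x)=0$ if there is no such $t$. For $x=r\theta$ and $y=s\theta'$ in this integral, we have $|x-y|\simeq|r-s|+|\theta-\theta'|$. Decompose dyadically in $|\theta-\theta'|$, and then use H\"older's inequality in $s$:
\[\frac1t\int_{B_t(x)}\frac{|w(y)|}{|x-y|^{d-1}}\,dy\lesssim\fint_{r-t}^{r+t}\log\Big(\frac{2t}{|r-s|}\Big)k(s,\theta)\,ds\lesssim H(r_*,\theta),\]
where $r_*$ is a point of $G$ nearest to $r$. Therefore $\|W\|_{L^q}\lesssim1$. Also $W\lesssim\Mc(\one_Bw)$, so $W\to0$ in $L^2$.

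\step2{Construction.}
Set $\chi(x):=|G|^{-1}|G\cap(|x|,\infty)|$, so that $|\nabla\chi(x)|\lesssim\one_G(|x|)$. Since $|w(r\theta)|\le H(r,\theta)$ almost everywhere for $\frac12<r<1$, the function $w\cdot\nabla\chi$ is bounded in $L^q$. It tends to $0$ in $L^2$, and it has zero integral because $\Div w=0$. Bogovskii's operator on the ball $B_{1-\delta/2}$, which is bounded from $L^a$ to $W^{1,a}_0$ for all $1<a<\infty$~\cite[Section~III.3]{Galdi}, provides $z$ supported in that ball with
\[\Div z=w\cdot\nabla\chi,\qquad\|\nabla z\|_{L^q}\lesssim1,\qquad\|\nabla z\|_{L^2}\to0.\]
Consider the indices $p$ for which $\e K_p$ meets $B_{1-\delta/2}$. By~\eqref{eq:m}, for small $\e$ they all satisfy $4\e\ell_p\le\frac\delta8$, so that $\e B_p\subset B$. Summing over these indices, set
\[\tilde w:=\chi w-z-\sum_pT_p^\e[u_p],\qquad u_p:=\big(\chi-\chi(\e x_p)\big)w-(z-z_p),\qquad z_p:=\fint_{\e B_p}z.\]
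Each $u_p$ is divergence-free, and so is $\tilde w\in H^1_0(B)^d$. On $\e J_p$ we have $\tilde w=\chi(\e x_p)w-z_p$. On all other clusters $\tilde w=0$. Thus $\tilde w$ is $\e$-admissible.

\step3{Estimates.}
Since $\chi w\to0$ in $L^2$ and $\nabla(\chi w-z)-\chi\nabla w\to0$ in $L^2$, it remains to show that $\sum_p\|\nabla T_p^\e[u_p]\|_{L^2}^2\to0$. We use~\eqref{eq:Te}. Its first term contributes
\[\sum_p\|\nabla u_p\|^2_{L^2(\e K_p)}\lesssim m_\e(B)^2\|\nabla w\|_{L^2}^2+\|w\|_{L^2}^2+\|\nabla z\|_{L^2}^2\to0.\]
For the second, let $x\in\e K_p$ and $t:=4\e\ell_p$, so that $\e B_p\subset B_t(x)$. On $\e B_p$ we have $|\chi-\chi(\e x_p)|\lesssim t$, and this difference vanishes unless $\dist(|x|,G)\le t$. The pointwise Poincar\'e inequality gives $|z-z_p|\lesssim t\Mc(\nabla z)$ there. Hence
\[\e^{-2}\int_{\e B_p}\frac{|u_p(y)|}{|x-y|^{d-1}}\,dy\lesssim\ell_p^2\,\Xi(x),\qquad\Xi:=W+\Mc\Mc(\nabla z).\]
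The function $\Xi$ is bounded in $L^q$ and tends to $0$ in $L^2$. For any $N$, H\"older's inequality yields
\[\int_B\lb(\tfrac\cdot\e)^4\,\Xi^2\le N^4\|\Xi\|_{L^2}^2+\Big(\int_B(\lb^\kappa\one_{\lb>N})(\tfrac\cdot\e)\Big)^{4/\kappa}\|\Xi\|_{L^q}^2.\]
We let $\e\downarrow0$, using the ergodic theorem, and then $N\uparrow\infty$.
\end{proof}

\subsection{Construction of correctors: proof of Proposition~\ref{prop:cor}}
Set
\[\phi_E:=-\sum_pT_p[E(x-x_p)].\]
This field is stationary and divergence-free, and $\D\phi_E+E=0$ on $\Ic$. By Lemma~\ref{lem:T}, $|\phi_E|+|\nabla\phi_E|\lesssim\lb^2|E|$. So $\phi_E$ and $\nabla\phi_E$ have second moments, and $\E[\nabla\phi_E]=0$ by stationarity. Thus $\phi_E$ competes in~\eqref{eq:B}.

Centered stationary gradients form a closed subspace of $L^2(\Omega)$, on which Korn's inequality $\E[|\nabla\psi|^2]\le2\E[|\D\psi|^2]$ holds. The constraints are affine and closed, and $\E[|\D\psi+E|^2]=|E|^2+\E[|\D\psi|^2]$. The projection theorem gives all the claims.\qed

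\subsection{Homogenization result: proof of Theorem~\ref{th:hom}}
Write $\bar F(v):=\int_U\D v:\Bb\D v$.

\step1{Lower bound.}
Let $v_\e\cvf v$ in $H^1_0(U)^d$, with $v_\e$ satisfying the constraints in~\eqref{eq:stokes}. We claim that $\liminf_\e\int_U|\D v_\e|^2\ge\bar F(v)$.

For $s\in\mathbb N$, consider the bounded and uniformly elliptic stationary tensor given by $E:\Aa_sE:=(1+s\one_\Ic)|E|^2+s(\operatorname{tr}E)^2$ on symmetric matrices. Let $E:\bar\Aa_sE$ be the minimum of $\E[(\D\psi+E):\Aa_s(\D\psi+E)]$ over centered stationary gradients. By classical stochastic homogenization for elasticity~\cite[Chapter~12]{JKO}, almost surely, for any weakly convergent sequence in $H^1$ and any smooth $V\Subset U$,
\[\liminf_{\e\downarrow0}\int_V\D v_\e:\Aa_s(\tfrac\cdot\e)\D v_\e\ge\int_V\D v:\bar\Aa_s\D v.\]
For small $\e$, the integral on the left equals $\int_V|\D v_\e|^2$.

For $E\in\Ms$, the quantity $E:\bar\Aa_sE$ is nondecreasing in $s$ and bounded by $E:\Bb E$. The minimizing gradients are therefore bounded in $L^2(\Omega)$, and any weak limit point satisfies the constraints in~\eqref{eq:B}. Hence $E:\bar\Aa_sE\uparrow E:\Bb E$. The claim follows on letting $s\uparrow\infty$ and $V\uparrow U$.

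\step2{Upper bound.}
Let $v\in C_c^\infty(U)^d$ be divergence-free. For the indices $p$ such that $\e K_p$ meets its support, set $E_p:=\D v(\e x_p)$ and $q_p(x):=v(x)-v(\e x_p)-\nabla v(\e x_p)(x-\e x_p)$. Define
\[v_\e^0:=v-\sum_pT_p^\e\big[E_p(x-\e x_p)+q_p\big].\]
This field is $\e$-admissible, and it belongs to $H^1_0(U)^d$ for small $\e$. On $\e B_p$ we have $|q_p|\lesssim(\e\ell_p)^2$ and $|\nabla q_p|\lesssim\e\ell_p$. So~\eqref{eq:Te} gives $\|\nabla T_p^\e[q_p]\|_{L^2}^2\lesssim m_\e(U)^2\ell_p^4|\e K_p|$. As $|E_p-\D v|\lesssim m_\e(U)$ on $\e K_p$, we obtain
\[\nabla v_\e^0-\nabla v-\sum_E(E:\D v)\,\nabla\phi_E(\tfrac\cdot\e)\to0\quad\text{in $L^2(U)$}.\]

It remains to replace $\phi_E$ by $\psi_E$. Given a small $\delta>0$, choose finitely many disjoint balls $V_i\subset U$ of radius at most $\delta$, such that $S:=U\setminus\bigcup_iV_i^\delta$ has measure $O(\delta)$. Let $E^i$ be the value of $\D v$ at the center of $V_i$. The field $\e(\psi_{E^i}-\phi_{E^i})(\cdot/\e)$, minus its average on $V_i$, is $\e$-admissible and tends weakly to $0$ in $H^1(V_i)^d$ by the ergodic theorem. Let $\tilde w_\e^i$ be its cut-off from Lemma~\ref{lem:cut}, and set $v_\e:=v_\e^0+\sum_i\tilde w^i_\e$.

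Then $v_\e$ is $\e$-admissible and $v_\e\cvf v$ in $H^1_0(U)^d$. Up to a term tending to $0$ in $L^2$,
\[\Big|\D v_\e-\sum_E(E:\D v)(E+\D\psi_E)(\tfrac\cdot\e)\Big|\lesssim(\delta+\one_S)\sum_E\big(|\nabla\psi_E|+|\nabla\phi_E|\big)(\tfrac\cdot\e).\]
The ergodic theorem gives $\limsup_\e\int_U|\D v_\e|^2\le\bar F(v)+C_v\delta^{1/2}$.

\step3{Conclusion.}
By Korn's inequality, $u_\e$ is bounded in $H^1_0(U)^d$. Let $u$ be a weak limit point. Compare $u_\e$ with $v_\e$ in~\eqref{eq:stokes}, use Steps~1 and~2, and let $\delta\downarrow0$. This gives
\[\bar F(u)-(1-\lambda)\int_Uf\cdot u\le\bar F(v)-(1-\lambda)\int_Uf\cdot v\]
for all divergence-free $v\in C_c^\infty(U)^d$. These are dense among divergence-free fields of $H^1_0(U)^d$, so $u=\bar u$.\qed

\section{Counterexamples}
This section is devoted to the proof of Theorem~\ref{th:opt}. In both examples the inclusions are at mutual distance at least $1$, so each cluster is a single inclusion. We repeatedly use that, for a rigid motion $r$ and a vector $\tau$, the function $\tau\cdot r$ is affine and constant along lines parallel to $\tau$.

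\subsection{Lubrication estimates}

\begin{lem}[Flat gap]\label{lem:gap}
Let $\Sigma\subset\R^{d-1}$ be a cube of side $\simeq h\gg1$, and let $P:=(-\frac32,\frac32)\times\Sigma$. Let $v\in H^1(P)^d$ be divergence-free, equal to a rigid motion $r$ for $x_1<-\frac12$, and to a rigid motion $r'$ for $x_1>\frac12$. Then, for all $y$ within distance $O(h)$ of $P$,
\[|e_1\cdot(r-r')(y)|^2\lesssim h^{-d-1}\int_P|\D v|^2.\]
\end{lem}

\begin{proof}
We may assume $r=0$. Korn's inequality on boxes of unit size then gives $\|v\|_{L^2(P)}\lesssim\|\D v\|_{L^2(P)}$. Let $g:=e_1\cdot r'$, an affine function of $x'=(x_2,\dots,x_d)$, and let $\zeta\in C_c^\infty(\Sigma)$ be a nonnegative bump function at scale $h$. By incompressibility,
\[\|g\|_{L^2(\Sigma)}^2\lesssim\int_\Sigma\zeta g^2=\int_P\zeta g\,\partial_1v_1=\int_P\nabla'(\zeta g)\cdot v'\lesssim h^{-1}\|g\|_{L^2(\Sigma)}\|v\|_{L^2(P)}.\]
Finally, $h^{d-1}|g(y)|^2\lesssim\|g\|_{L^2(\Sigma)}^2$ since $g$ is affine.
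\end{proof}

We next put $\simeq h$ gaps in parallel. Consider a box with axis $e_1$ and cross-section $(-h,h)^{d-1}$, and an odd integer $n\in[\frac h4,\frac h2]$. In the $(x_1,x_2)$-plane, take the segments $\{a+2j\}\times[-\frac h2,\frac h2]$ for $1\le j\le n$. Join consecutive ones alternately at their upper and lower ends, and prolong the two free ends to the boundary. Remove from the box the points for which $(x_1,x_2)$ is within sup-distance $\frac12$ of this zigzag line. We call this cutting a \emph{comb}. It splits the box into two interlocking parts at distance $1$, which face each other across $\simeq h$ flat gaps normal to the axis.

A \emph{chain} of width $h$ is such a box, with any coordinate direction $\tau$ as its axis, in which combs are cut at intervals $\simeq h$. Its components are its \emph{links}. Let $v$ be divergence-free and rigid on the links, and let $r,r'$ be the motions of two links separated by $m$ combs. Sum Lemma~\ref{lem:gap} over the gaps of each comb, and apply the Cauchy--Schwarz inequality over the combs. For $y,y'$ within distance $O(h)$ of the axis, with $y-y'$ parallel to $\tau$, we get
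\begin{equation}\label{eq:chain}
|\tau\cdot(r(y)-r'(y'))|^2\lesssim m\,h^{-d-2}\int|\D v|^2,
\end{equation}
where the integral is over the part of the box containing these combs.

\subsection{Proof of Theorem~\ref{th:opt}(i)}
Split space into slabs normal to $e_2$, by a stationary renewal process with thicknesses $2h+1$, where $\Pm[h=2^j]$ is proportional to $2^{-5j}$ for $j\ge7$. In each slab, place bi-infinite chains of width $h$ along $e_1$, with one comb per length $2h$. Center them in the slab, and repeat them with period $2h+1$ in the directions $e_3,\dots,e_d$. Shift the pattern in each slab by an independent uniform element of its period cell. The inclusions are the links.

This process is stationary, and it is already ergodic under translations along $e_2$. The origin lies in a slab with $h=2^j$ with probability $\simeq2^{-4j}$. Links have diameter $\simeq h$, and every point is within distance $O(1)$ of a link. Thus (Clust$_{\rho,4}$) holds. Let $a_N$ be equal to $h^4$ on the boxes of the chains with $h\le N$, and to $0$ elsewhere. Then $\E[a_N]\simeq\log N$.

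Let $v$ be divergence-free and rigid on the links of a chain with $h\le N$. Divide the chain into boxes of length $2h$, each containing one comb. In each of them, let $\tilde v$ be the first component of the rigid motion of the link to the left of the comb. Korn's inequality gives $\int|v_1-\tilde v|^2\le C_N\int|\D v|^2$ on each box. For $R\ge N$, estimate~\eqref{eq:chain} gives
\[h^4|\tilde v(x+Re_1)-\tilde v(x)|^2\lesssim Rh^{1-d}\int_{|y_1-x_1|\le CR}|\D v(y)|^2dy,\]
where $y$ ranges over the box of the chain.

Now let $v_\e\cvf v$ in $H^1(U)^d$ be divergence-free and rigid on $\Ic_\e(U)$. Take $V\Subset U$ and $t>0$ small. Integrate the last bound in $x$, sum over the chains with $h\le N$, and rescale with $R=t/\e$. We obtain
\[\int_Va_N(\tfrac x\e)\,|v_{\e,1}(x+te_1)-v_{\e,1}(x)|^2dx\le(Ct^2+C_N\e^2)\int_U|\D v_\e|^2,\]
with $C$ independent of $N$. Since $v_\e\to v$ in $L^2$, the ergodic theorem yields
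\[\E[a_N]\int_V|v_1(\cdot+te_1)-v_1|^2\lesssim t^2.\]
Letting $N\uparrow\infty$ shows that $\partial_1v_1=0$.

For $v_\e=u_\e$, the boundary condition then forces $v_1=0$. If $\psi$ competes in~\eqref{eq:B}, we take $v_\e=Ex+\e\psi(\cdot/\e)$, up to constants, and find $E_{11}=0$.\qed

\subsection{Proof of Theorem~\ref{th:opt}(ii)}
We build an infinite binary tree of chains with one nearly free internal motion. The corrector uses this motion to accommodate the strain $E_{11}$ cheaply. But the amplitude of the motion has to be nearly constant over macroscopic distances, so it cannot follow a varying strain.

\step1{Parameters and tree.}
Fix $\alpha\in(\frac13,\frac25]$ with $(d-1)(\frac1\alpha-1)\ge\kappa$. Set $\beta:=3\alpha-1>0$ and $\omega:=\frac d2(1-\alpha)-\frac\beta4$. Since $d\ge4$, we have $\omega>1$. Let $L$ be a large parameter; constants below do not depend on it. Define
\begin{gather*}
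s_k:=2^{k/d}L,\qquad h_k:=s_k^\alpha,\qquad b:=(h_0^dL^\beta)^{1/(d-2)},\\
A_k:=(\tfrac L2+2b)(s_k/L)^\omega,\qquad\mu:=h_0^dL^{2-d}.
\end{gather*}
Then $h_0\ll b\le L^{9/10}$ and $b^d\le\mu L^d$. For $k\ge0$,
\begin{equation}\label{eq:par}
h_k^2\le s_k,\qquad h_k^3=s_k^{1+\beta},\qquad s_k\lesssim A_k,\qquad A_k^2h_k^d\simeq\mu s_k^d(s_k/L)^{-\beta/2}.
\end{equation}

Let $(\tau_k)_{k\in\Z}$ run cyclically through $e_1,\dots,e_d$, with $\tau_0=e_1$. A \emph{cell} of level $k$ is a box with side $s_j$ in direction $\tau_j$, for $k-d<j\le k$. Halving it in direction $\tau_k$ gives two cells of level $k-1$, its children. Consider nested periodic tilings by cells of levels $k\ge0$, with period lattices $\Lambda_k$. Position them according to the Haar measure of the compact group $\varprojlim\R^d/\Lambda_k$. This is stationary, and it is ergodic because $\R^d$ is dense in that group.

For a cell $Q$ of level $k$, let $x_Q$ be its center and $Q'$ its parent. The \emph{bar} of $Q$ is the segment $x_Q+[-\frac{s_k}4,\frac{s_k}4]\tau_k$, which joins the centers of its two halves. It is at distance at least $s_k/4$ from $\partial Q$. A bar of level $m$ lies in the hyperplane that halves both children, so it avoids the interior of every cell of level at most $m-2$.

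Let $Z_m$ be the $C_1h_m$-neighborhood of the bars of level $m$, with $C_1$ fixed below. Then $\Pm[0\in Z_m]\lesssim(h_m/s_m)^{d-1}$. A cell of level $k$ is \emph{kept} if it is not contained in any $Z_m$ with $m>k$. The parent of a kept cell is kept. Kept cells of level $0$ are called \emph{leaves}. For $L$ large, they cover a volume fraction at least $\frac12$.

\step2{Inclusions.}
To each kept cell $Q$ of level $k$ we attach two boxes $T_Q^\pm$, with cross-section $(-h_k,h_k)^{d-1}$ and axes
\[x_Q\pm4h_k\tau_{k+2}+\big(-\tfrac{s_k}4+10h_k,\tfrac{s_k}4-10h_k\big)\tau_k.\]
To each leaf we also attach two cubes $F_Q^\pm:=x_Q\pm\frac12A_0e_1+(-b,b)^d$, which touch the ends of its bar.

A \emph{bridge with normal $n$} between two boxes is a tubular neighborhood, of radius $\simeq h_k$, of a smooth arc joining them. The arc is straight and perpendicular to a face near each end, and straight and parallel to $n$ near its midpoint. There the bridge is cut into two halves by a hyperplane normal to $n$. Its \emph{sleeve} is the region between the bridge and the tubular neighborhood of double radius. For each kept $Q$ of level $k$ we build:
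\begin{enumerate}[---]
\item near $x_Q$, a bridge from $T_Q^+$ to $T_Q^-$ with normal along $A_{k+1}\tau_k-A_k\tau_{k+1}$;
\item near $x_Q$, bridges from $T_Q^\pm$ to $T_{Q'}^\pm$ with normal $\tau_{k+1}$;
\item if $k=0$, near the ends of the bar, bridges from $T_Q^\pm$ to $F_Q^\pm$ with normal $e_1$.
\end{enumerate}
As $d\ge3$, the bridges and sleeves can be chosen disjoint from one another and from the boxes. The ratios $h_{k+1}/h_k$ and $A_{k+1}/A_k$ are constant, so we can take them to be dilates by $h_k$ of finitely many models.

For a fixed $C_*$, the boxes $T_Q^\pm$, their $h_k$-neighborhoods in the sup norm, and the adjoining bridges and sleeves all lie in the $C_*h_k$-neighborhood $H_Q$ of the bar. For $L$ large, $H_Q$ and the $2b$-neighborhoods of $F_Q^\pm$ lie in $Q$, at distance at least $s_k/8$ from $\partial Q$. If one of these sets meets $H_{Q''}$ for a cell $Q''$ of level $m\ge k+2$, then $C_*h_m\ge s_k/8$. For $C_1:=(1+8\sqrt d)C_*$, this would give $Q\subset Z_m$, which is excluded. Thus the construction in a kept cell interacts only with those of its parent and children. In particular, the $h_k$-neighborhoods of the boxes $T_Q^\pm$ are pairwise disjoint and avoid the cubes.

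A \emph{piece} is a box $T_Q^\pm$ or $F_Q^\pm$ together with its half-bridges. From each piece, remove the points within distance $\frac12$ of its boundary. Each bridge then contains a flat gap of width $1$. Finally, turn each $T_Q^\pm$ into a chain, cutting no comb within distance $C_*h_k$ of its center or ends. The resulting components are the inclusions. Those of level $k$ have diameter $\simeq h_k$, except for the cubes.

\step3{Cluster condition.}
Fix $C_2\gg C_1$ and let $k$ be large. The origin is within distance $C_2h_m$ of a bar of some level $m\ge k$ with probability
\[\lesssim\sum_{m\ge k}(h_m/s_m)^{d-1}\lesssim h_k^{-(d-1)(1/\alpha-1)}\le h_k^{-\kappa}.\]
Outside this event, let $j<k$ be the largest index with $0\in Z_j$, or $j=0$ if there is none. The cell of level $j$ containing the origin is kept, so $\dist(0,\Ic)\lesssim C_1h_j+L\lesssim C_1h_k$. Inclusions of level at least $k$ are at distance at least $(C_2-C_*)h_k$. The nearest inclusion therefore has level less than $k$, and $\diam J_0\lesssim h_k$. This proves (Clust$_{\rho,\kappa}$). The exponent obtained exceeds $d-1$, so~\eqref{eq:m} also holds.

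\step4{Proof that}
\begin{equation}\label{eq:upper}
E:\Bb E\le(1+C\mu)|E|^2.
\end{equation}
Let $|E|=1$. Assign to each cube the velocity $Ex_F$, where $x_F$ is its center. Assign to $T_Q^\pm$ the constant velocity
\[V_Q^\pm:=Ex_Q+\big(\tau_{k+1}\cdot E(x_{Q'}-x_Q)\big)\tau_{k+1}\pm\tfrac12E_{11}(A_k\tau_k+A_{k+1}\tau_{k+1}).\]
Across each of the three kinds of bridges, the two velocities have the same normal component. By~\eqref{eq:par}, $|V_Q^\pm-Ex|\lesssim A_k$ on $H_Q$. We construct a divergence-free field that takes these values on the pieces.

First consider a smooth divergence-free $u$ on a box that, after translation, has sides $(-2h,2h)$ in two directions $e_i,e_j$. The potential
\[\Phi:=\Big(\int_0^{x_i}u\,dx_i\Big)\wedge e_i+\Big(\int_0^{x_j}u_i|_{x_i=0}\,dx_j\Big)e_i\wedge e_j\]
satisfies $\Div\Phi=u$. Suppose $|u|+h|\nabla u|+h^2|\nabla^2u|\le A$, and let $\zeta$ be a cut-off at scale $h$. Then $\tilde u:=\Div(\zeta\Phi)$ equals $u$ where $\zeta=1$, and $|\tilde u|+h|\nabla\tilde u|\lesssim A$.

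Starting from $Ex$, we use this to correct the velocity first on the cubes, at scale $b$, and then on the boxes $T_Q^\pm$, at scale $h_k$. The first corrections have $j$th derivatives $O(b^{1-j})$, so the second are made with $A\simeq A_k$. We obtain a smooth divergence-free field $W_1$ with the assigned values on all boxes. The squared $L^2$ norm of the gradient of a correction is $O(b^d)$ for a cube. For $T_Q^\pm$ it is $O(A_k^2h_k^{d-3}s_k)$, which is $O(A_k^2h_k^d)$.

On each bridge, let $W'$ be the velocity assigned to the adjacent box minus $W_1$. This field is $O(A_k)$. It is divergence-free, including across the cut, and it vanishes on the two end faces. Its total flux through the lateral boundary is therefore zero. The sleeve is a connected Lipschitz domain. Solving a Neumann problem in it, we extend $W'$ to a divergence-free field on $\R^d$ supported in the bridge and its sleeve. By scaling, $\|W'\|_{L^2}^2\lesssim A_k^2h_k^d$.

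The field $W:=W_1+\sum W'$ takes the assigned constant value on each piece. Let $\psi$ be the convolution of $W-Ex$ with a radial mollifier $\varrho$ supported in $B_{1/2}$. Then $Ex+\psi$ is divergence-free and constant on each inclusion. Moreover $\|\nabla(W'*\varrho)\|_{L^2}\lesssim\|W'\|_{L^2}$. By~\eqref{eq:par}, the corrections of level $k$ form a bounded stationary field whose gradient is centered and has second moment $O(\mu(s_k/L)^{-\beta/2})$. Summing the $L^2$ norms over $k$ gives $\E[\nabla\psi]=0$ and $\E[|\nabla\psi|^2]\lesssim\mu$. This proves~\eqref{eq:upper}.

\step5{Long-range rigidity.}
Let $v$ be divergence-free in a kept cell $Q_*$, and rigid on the inclusions there. For a kept cell $Q\subset Q_*$ of level $k$, let $r_Q^\pm$ be the motions of the central links of $T_Q^\pm$, and set
\[t_Q:=A_k^{-1}\,\tau_k\cdot(r_Q^+-r_Q^-)(x_Q).\]
Let $Q\ne Q_*$. Lemma~\ref{lem:gap}, applied to the first bridge, gives
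\[\big|\tau_{k+1}\cdot(r_Q^+-r_Q^-)(x_Q)-A_{k+1}t_Q\big|^2\lesssim h_k^{-d-1}\int_{H_Q}|\D v|^2.\]
Apply it also to the bridges to the parent, and apply~\eqref{eq:chain} along $T_{Q'}^\pm$, with $m\lesssim s_k/h_k$. As $x_Q-x_{Q'}$ is parallel to $\tau_{k+1}$, we get
\[\big|\tau_{k+1}\cdot\big(r_Q^\pm(x_Q)-r_{Q'}^\pm(x_{Q'})\big)\big|^2\lesssim\big(h_k^{-d-1}+s_kh_k^{-d-3}\big)\int_{H_Q\cup H_{Q'}}|\D v|^2.\]
Combining these two bounds with~\eqref{eq:par},
\begin{equation}\label{eq:tt}
s_k^d\,|t_Q-t_{Q'}|^2\lesssim\frac{(s_k/L)^{-\beta/2}}{\mu L^\beta}\int_{H_Q\cup H_{Q'}}|\D v|^2.
\end{equation}

For a leaf $Q$ and a field $w$, let $\langle w\rangle_Q$ be $A_0^{-1}$ times the difference of the averages of $w_1$ over the cubes concentric with $F_Q^+$ and $F_Q^-$ and of half their size. The same two estimates, applied along $T_Q^\pm$ and across the bridges to the cubes, give
\[L^d\,|t_Q-\langle v\rangle_Q|^2\lesssim L^{d-1}h_0^{-d-3}\int_{H_Q}|\D v|^2=\frac1{\mu L^\beta}\int_{H_Q}|\D v|^2.\]
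The Sobolev--Poincar\'e inequality in $Q$ gives, for any $w$,
\[L^d\,|\langle w\rangle_Q|^2\lesssim L^{d-2}b^{2-d}\int_Q|\nabla w|^2=\frac1{\mu L^\beta}\int_Q|\nabla w|^2.\]

We now telescope $t_Q-t_{Q_*}$ along the ancestors of each leaf. A cell of level $k$ contains at most $(s_k/L)^d$ leaves, and the factors $(s_k/L)^{-\beta/4}$ are summable. Use~\eqref{eq:tt}, Minkowski's inequality, and the last two bounds with $w=v-\bar v$. For any $\bar v\in H^1(Q_*)^d$, with $H:=\bigcup_QH_Q$, we obtain
\begin{equation}\label{eq:rigid}
\sum_{\text{leaves }Q\subset Q_*}L^d\,|\langle\bar v\rangle_Q-t_{Q_*}|^2\lesssim\frac1{\mu L^\beta}\Big(\int_{Q_*\cap H}|\D\bar v|^2+\int_{Q_*}|\nabla(v-\bar v)|^2\Big).
\end{equation}

\step6{Conclusion.}
Fix a ball $V\Subset U$ and a divergence-free $\bar u\in C_c^\infty(U)^d$ equal to $(\frac12x_1^2,-x_1x_2,0,\dots,0)$ on $V$, both independent of $L$. With $f:=-\frac2{1-\lambda}\Div(\Bb\D\bar u)$, this field is the minimizer of~\eqref{eq:hom}.

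Suppose that $u_\e\cvf\bar u$ along a subsequence. Testing the Euler--Lagrange equations of~\eqref{eq:stokes} and~\eqref{eq:hom} with their solutions,
\[\int_U|\D u_\e|^2=\frac12\int_{U\setminus\Ic_\e(U)}f\cdot u_\e\to\frac{1-\lambda}2\int_Uf\cdot\bar u=\int_U\D\bar u:\Bb\D\bar u.\]
By~\eqref{eq:upper}, weak convergence, and Korn's inequality, $\limsup_\e\int_U|\nabla(u_\e-\bar u)|^2\lesssim\mu$. The set $H$ has volume fraction $O((h_0/L)^{d-1})$, which is $O(\mu)$. Hence also $\limsup_\e\int_{U\cap\e H}|\D\bar u|^2\lesssim\mu$.

Let $Q_*$ be a largest cell such that $\e Q_*$ is contained in $V$ and its closure contains the center of $V$. The sides of $\e Q_*$ are $\simeq1$. By the ergodic theorem, leaves fill at least a third of $Q_*$ for small $\e$; in particular $Q_*$ is kept.

Apply~\eqref{eq:rigid} to $v=\e^{-1}u_\e(\e\,\cdot)$ and $\bar v=\e^{-1}\bar u(\e\,\cdot)$, and multiply by $\e^d$. We have $\langle\bar v\rangle_Q=\e x_Q\cdot e_1$. Up to $o(1)$, the left-hand side is then bounded below by a positive constant times $\inf_t\int_S|x_1-t|^2dx$, where $S\subset V$ is a set of measure $\gtrsim1$. So it is $\gtrsim1$. The right-hand side is $O(L^{-\beta})+o(1)$. This is a contradiction once $L$ is fixed large enough.\qed

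\end{document}
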